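\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Prt}{Prt}

\title[Mixed volumes of zonoids: generators and polyhedrality]{Mixed volumes of zonoids:\\ generators and polyhedrality in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Minkowski multilinear inequalities between mixed volumes of $n=kd$ zonoids in $\R^d$ are the linear inequalities valid on a convex cone $C_{n,d}$, introduced by Averkov, von Dichter, Richard and Soprunov. For all $k,d\ge2$ we prove that $C_{n,d}$ is generated by rigid point configurations, and that it is polyhedral only for $(n,d)=(4,2),(6,2),(6,3)$. We list the extremal rays exactly for $d=2$, and show that for $d\ge6$ they cannot be recognized from oriented matroids. For $n\ge36$ the cone is not a spectrahedral shadow. The proofs use no computer calculations.
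\end{abstract}

\maketitle

\section{Introduction}
Since the work of Heine \cite{Heine} and Shephard \cite{Shephard}, it has been a basic task of convex geometry to find the inequalities between the mixed volumes of $n$ convex bodies in $\R^d$. Averkov and Soprunov \cite{AS} described the six pairwise mixed areas of four planar bodies by three Pl\"ucker-type inequalities. These are linear in each body with respect to Minkowski addition. For zonoids, that is, limits of sums of segments, an inequality with this property only has to be tested on segments. It then becomes a statement about absolute values of determinants.

Averkov, von Dichter, Richard and Soprunov \cite{ADRS} began a systematic study of such inequalities. Let $n=kd$, and let $\Prt(n,d)$ be the set of partitions of $[n]=\{1,\dots,n\}$ into $k$ blocks of size $d$. For convex bodies $K_1,\dots,K_n\subset\R^d$ put
\[
\Phi(K)=\Big(\prod_{I\in P}\V(K_i:i\in I)\Big)_{P\in\Prt(n,d)},\qquad
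C_{n,d}=\cone\{\Phi(Z): Z_1,\dots,Z_n\text{ zonoids}\}.
\]
They proved that $C_{n,d}$ is generated by \emph{rigid} configurations of segments if $d=2$ or $(n,d)=(6,3)$, and that $C_{4,2}$, $C_{6,2}$, $C_{6,3}$ are polyhedral \cite[Theorem 4.4]{ADRS}. With computer assistance they showed that $C_{n,2}$ is not polyhedral for $n\ge8$ \cite[Theorem 8.1]{ADRS}. They posed the problem of describing the generators in general, and predicted that polyhedrality eventually fails in every dimension $d\ge3$ \cite[Section 1.1 and Remark 8.2]{ADRS}. We know of no later progress on these two questions. The recent papers \cite{ADS,FHM} treat inequalities that are non-linear in one of the zonoids.

\subsection{Summary of the results}
We answer both questions for all $k,d\ge2$. (If $k=1$ or $d=1$, the cone is a ray.)
\begin{enumerate}
\item The cone $C_{n,d}$ is always generated by rigid configurations (Theorem~\ref{T:rigid}). Conversely, every rigid configuration becomes extremal after adding suitable multiple points in general position, and no other spanning configuration does (Theorem~\ref{T:converse}).
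\item The cone $C_{n,d}$ is polyhedral if and only if $(n,d)\in\{(4,2),(6,2),(6,3)\}$. In all other cases polyhedrality also fails for every class of convex bodies that contains the segments (Theorem~\ref{T:poly}).
\item For $d=2$ we determine the extremal rays exactly (Theorem~\ref{T:plane}). The answer depends only on the multiplicities of the points. For $d\ge6$ there is no answer of this kind: of two rigid configurations with the same oriented matroid, one can be extremal and the other not (Theorem~\ref{T:matroid}).
\item For $n\ge36$ the cone is not a spectrahedral shadow. Every closed pointed semialgebraic convex cone is a linear image of a face of $C_{n,d}$ once $n$ is large (Theorem~\ref{T:universal}).
\end{enumerate}

\subsection{Connection to matroids and invariant theory}
The idea of moving one vector inside a region where $\Phi$ is linear is from \cite{ADRS}, where it is iterated case by case. We apply it once, after passing to a polystable configuration. That passage is the norm minimization of Kempf and Ness \cite{KN}, known for vector configurations as radial isotropic position \cite{Barthe,Forster}. The multigraph coordinates in Section~\ref{S:plane} are classical, see \cite{HMSV}. Imposing equations by passing to a face of a moment cone, as in Section~\ref{S:universal}, is a standard device in copositive programming \cite{Burer}.

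\section{Preliminaries}
Unless stated otherwise, $n=kd$ and $k,d\ge2$.

\subsection{Brackets}
For a tuple $U=(u_1,\dots,u_n)$ of vectors in $\R^d$ and $S\subset[n]$, let $U_S$ be the corresponding subtuple and $\rk S$ its rank. For $|I|=d$ we call $\br I=|\det U_I|$ a \emph{bracket}. We multiply the mixed volume by $d!$, so that on the segments $[0,u_i]$ the map $\Phi$ has coordinates
\[
\Phi_P(U)=\prod_{I\in P}\br I .
\]
Invertible linear maps and non-zero rescalings of the $u_i$ multiply $\Phi(U)$ by a positive number. So its ray depends only on the projective class of the labeled point configuration in $\RP^{d-1}$. We call $U$ \emph{extremal} if $\Phi(U)$ spans an extremal ray of $C_{n,d}$, and we call $P$ a \emph{base partition} if $\Phi_P(U)\ne0$.

For $|J|=d-1$ and $|J'|=d+1$ we have the Pl\"ucker relation
\begin{equation}\label{e:pl}
\sum_{j\in J'}\pm\br{J\cup j}\br{J'\setminus j}=0,
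\end{equation}
with signs depending on $U$. We often use the following observation without comment. If $\Phi(U)=\sum_s\Phi(W^s)$, then a linear function that vanishes at $\Phi(U)$ and is non-negative on every summand vanishes on every summand.

\subsection{Matroids}
We use the following theorems of Edmonds, Nash-Williams and Rado, see \cite[Chapters 40--42]{Schrijver}. Write $x(S)=\sum_{i\in S}x_i$.
\begin{itemize}
\item[(M1)] Given matroids on $E$ with rank functions $r_1,\dots,r_k$, the unions of one independent set from each form a matroid with rank function $\min_{T\subset S}\big(|S\setminus T|+\sum_jr_j(T)\big)$. In particular, $E$ is such a union if and only if $|S|\le\sum_jr_j(S)$ for all $S$.
\item[(M2)] The convex hull of the incidence vectors of the bases of a matroid is given by $x\ge0$, $x(S)\le r(S)$ for all $S$, and $x(E)=r(E)$. The intersection of two such polytopes is the convex hull of the common bases.
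\item[(M3)] Generic vectors $v_j\in X_j$ of linear subspaces $X_j$ are independent if and only if $\dim\sum_{j\in T}X_j\ge|T|$ for all $T$.
\end{itemize}

\subsection{Stability}
We call $U$ \emph{semistable} if $|S|\le k\rk S$ for all $S\subset[n]$. By (M1) this is equivalent to $\Phi(U)\ne0$. A set $S$ is \emph{tight} if equality holds. It then meets every block of every base partition in exactly $\rk S$ elements.

A semistable tuple is \emph{stable} if only $\emptyset$ and $[n]$ are tight, and \emph{polystable} if complements of tight sets are tight. By submodularity, unions and intersections of tight sets are tight. Hence the minimal non-empty tight sets of a polystable tuple partition $[n]$, their spans form a direct sum decomposition of $\R^d$, and each of them is stable in its span.

\begin{Lem}\label{L:normal}
The cone $C_{n,d}$ is closed, and each of its elements is a finite sum of vectors $\Phi(W)$ with $W$ polystable.
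\end{Lem}

\begin{proof}
Let $\mathcal T$ be the compact set of $n$-tuples of unit vectors with $\sum_iw_iw_i^{\top}=k\,\mathrm{Id}$. If $W\in\mathcal T$ and $\pi$ is the orthogonal projection onto the span of $W_S$, then
\[
k\rk S=\sum_i\|\pi w_i\|^2=|S|+\sum_{i\notin S}\|\pi w_i\|^2 .
\]
So $W$ is semistable, and $S$ is tight exactly when $W_S\perp W_{[n]\setminus S}$. Thus $W$ is polystable. The compact set $\Phi(\mathcal T)$ lies in the non-negative orthant and avoids $0$, so its conic hull is closed.

Given $U$ with $\Phi(U)\ne0$, minimize $\sum_i\|w_i\|^2$ on the closed set $\{W:\Phi(W)=\Phi(U)\}$. This set is invariant under $\mathrm{SL}_d(\R)$ and under rescalings of the vectors by factors with product one. By the AM--GM inequality, the vectors of a minimizer have equal length and $\sum_iw_iw_i^\top$ is scalar. Hence $\Phi(U)\in\cone\Phi(\mathcal T)$. Multilinearity and continuity of $\Phi$ now give $C_{n,d}=\cone\Phi(\mathcal T)$.
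\end{proof}

\begin{Lem}\label{L:support}
Let $W$ be polystable.
\begin{itemize}
\item[(a)] If $w_i,w_j$ are independent, then some base partition has $i$ and $j$ in one block.
\item[(b)] If $S$ meets all blocks of all base partitions in the same number of elements, then $S$ is tight.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Apply (M1) on $[n]\setminus\{i,j\}$ to $k-1$ copies of the matroid of $W$ and to its contraction by $\{i,j\}$. We need $|S|\le k\rk S+e-2$, where $e=\rk(S\cup\{i,j\})-\rk S$. For $e=2$ and $e=0$ this is semistability, applied to $S$ and to $S\cup\{i,j\}$ respectively. If $e=1$, then $S$ is not tight, because a tight set and its complement have complementary spans. So the inequality holds again.

(b) Blocks of base partitions of the stable summands can be combined freely. It therefore suffices to show that $S\in\{\emptyset,[n]\}$ when $W$ is stable. The blocks of base partitions are the common bases of the matroid of $W$ and the dual of the union of $k-1$ copies of it. By (M1) and (M2), their convex hull contains every $x\in[0,1]^n$ with $x([n])=d$ and
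\[
x(T)\le\rk T,\qquad |T|-x(T)\le(k-1)\rk T\qquad(\emptyset\ne T\ne[n]).
\]
The point $(1/k,\dots,1/k)$ satisfies all the inequalities strictly. So $x(S)$ is constant on the whole hyperplane $x([n])=d$, which proves the claim.
\end{proof}

We will use part (a) as follows. Suppose $\Phi(U)=\sum_s\Phi(W^s)$ with polystable $W^s$. Then vectors that are equal in $U$ are parallel in each $W^s$. After a rescaling that preserves $\Phi(W^s)$, they are equal there too.

\section{Rigid configurations and generators of $C_{n,d}$}

\begin{Def}
Let $A=(u_1,\dots,u_m)$ be non-zero vectors spanning $\R^d$. Let $\Lambda_i(A)$ be the intersection of all subspaces that contain $u_i$ and are spanned by some of the $u_j$ with $j\ne i$. (It is $\R^d$ if there is no such subspace.) We call $A$ \emph{rigid} if $\Lambda_i(A)=\R u_i$ for all $i$.
\end{Def}

Equivalently, each point of the configuration is the intersection of $d-1$ hyperplanes spanned by the other points. The definition in \cite{ADRS} asks only for $d-1$ distinct hyperplanes through each point. The two notions agree for $d\le3$, and ours is more restrictive for $d\ge4$. So the next theorem holds for both.

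\begin{Th}\label{T:rigid}
Every polystable extremal tuple is rigid. Consequently, for all $k,d\ge2$ the cone $C_{kd,d}$ is generated by the vectors $\Phi(U)$ with $U$ rigid and polystable.
\end{Th}

\begin{proof}
A closed pointed cone is generated by its extremal rays. By Lemma~\ref{L:normal} each of them comes from a polystable tuple. So only the first statement needs proof.

Let $U$ be polystable and extremal, fix $i$, and let $v\in\Lambda_i(U)$. Write $U(x)$ for $U$ with $u_i$ replaced by $x$. The functions $\psi_P(x)=\prod_{I\in P}\det U(x)_I$ are linear in $x$. If $i\in I$ and $\det U_I=0$, then either $U_{I\setminus i}$ is dependent, or its span contains $u_i$ and hence $v$. Thus $\psi_P(u_i)=0$ implies $\psi_P(v)=0$.

It follows that $\Phi(U(u_i+tv))$ is affine in $t$ near $0$. By extremality it stays on the ray of $\Phi(U)$. So there is $c\in\R$ with $\psi_P(v)=c\,\psi_P(u_i)$ for all $P$. For $v'=v-cu_i$ this says $\Phi(U(v'))=0$.

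Hence some set $S$ violates semistability for $U(v')$, and necessarily $i\in S$. With $\rk'$ denoting rank in $U(v')$, we get
\[
|S\setminus i|\ \ge\ k\rk' S\ \ge\ k\rk(S\setminus i)\ \ge\ |S\setminus i| .
\]
So $S\setminus i$ is tight for $U$, and its span contains $v'$. Its complement $R\ni i$ is tight as well. Since $|R\setminus i|>k(\rk R-1)$, the sets $R\setminus i$ and $R$ have the same span. This span contains $u_i$, hence $v$, hence $v'$. The spans of $S\setminus i$ and $R$ are complementary, so $v'=0$ and $v\in\R u_i$.
\end{proof}

\section{Centrally-symmetric bodies in $\R^2$: extremal rays of $C_{n,2}$}\label{S:plane}

A spanning configuration in $\RP^1$ is rigid when all its points are multiple. Not all of these are needed. For instance, multiplicities $(4,2,2,2)$ do not give an extremal ray.

\begin{Th}\label{T:plane}
The extremal rays of $C_{2k,2}$ correspond bijectively, via $\Phi$, to the projective classes of labeled configurations of $2k$ points in $\RP^1$ whose multiplicities $\mu_1,\dots,\mu_m$ satisfy one of the following:
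\begin{itemize}
\item[(a)] $m=2$ and $\mu_1=\mu_2=k$;
\item[(b)] $m=3$ and $\mu_i\le k-1$ for all $i$;
\item[(c)] $m\ge4$ and $2\le\mu_i\le k-2$ for all $i$.
\end{itemize}
\end{Th}

\begin{proof}
A tuple is polystable exactly when (a) holds or all $\mu_i\le k-1$. Suppose it is polystable and extremal, with $m\ge4$. Then all $\mu_i\ge2$ by Theorem~\ref{T:rigid}. If, say, $\mu_m=k-1$, represent the last point by $(0,1)$ and the others by $(1,x_i)$ with $x_1<\dots<x_{m-1}$. Every coordinate of $\Phi$ is $0$ or $|x_i-x_j|$, and all these differences occur. So $\Phi$ is affine in $x_2\in[x_1,x_3]$ and does not stay on one ray, a contradiction. Thus (c) holds.

Conversely, let $U$ be in the list, and let $\Phi(U)=\sum_s\Phi(W^s)$ with polystable $W^s$. We show that every $W^s$ is projectively equivalent to $U$. This gives both extremality and injectivity.

By Lemma~\ref{L:support}(a), we may assume that $U$ and each $W^s$ consist of $m$ non-zero vectors, repeated $\mu_1,\dots,\mu_m$ times. The coordinates that can be non-zero are then $\Phi_G=\prod_{ij\in G}\br{ij}$, where $G$ is a loopless multigraph on $[m]$ with degrees $\mu$. A non-negative integer vector with even sum is the degree vector of a loopless multigraph exactly when no entry exceeds half of the sum.

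For $m\le3$ there is only one $G$, and it contains every edge. So the $m$ points of $W^s$ are distinct, as required. For $m\ge4$ it suffices to find $G_0$ such that every $W^s$ with $\Phi_{G_0}(W^s)>0$ is equivalent to $U$. Indeed, these summands then add up to $c\,\Phi(U)$, the coordinate $G_0$ gives $c=1$, and there are no other summands.

\emph{Case $\mu\ne(2,2,2,2,2)$.} We use a simple count. If $2k$ is split into at least five parts of size at least $2$, and four parts have size at least $k-3$, then the splitting is $2+2+2+2+2$. This follows from $2k\ge10$ and $4(k-3)+2\le2k$.

Let $Q\subset[m]$ have four elements, and let $H$ be a loopless multigraph with degrees $\mu-2\cdot\mathbf 1_Q$. Let $X,Y$ be two of the three products $\br{pq}\br{rt}$ with $\{p,q,r,t\}=Q$. Then
\begin{equation}\label{e:square}
\Phi_H\cdot\big(X(U)\,Y-Y(U)\,X\big)^2
\end{equation}
is a linear combination of coordinates. It is non-negative and vanishes at $U$, so it vanishes at every summand $W$. If $\Phi_H(W)>0$ and the three products are not all zero at $W$, they are therefore positively proportional to those of $U$. A real number $\lambda$ is determined by $|\lambda|$ and $|1-\lambda|$. So in this situation the points $W_Q$ are distinct and have the same cross-ratio as $U_Q$.

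Order $\mu_1\ge\dots\ge\mu_m$ and take $Q=[4]$. By the count, $\mu_j\le k-4$ for $j\ge5$, so $H$ exists. Let $G_0$ be $H$ together with the double edges $12$ and $34$. If $\Phi_{G_0}(W)>0$, then $w_1,\dots,w_4$ are distinct points with the correct cross-ratio. Moreover, deleting two copies of each of them from $W$ leaves no point of multiplicity above $k-4$.

Now let $j\ge5$. If $w_j$ is parallel to some $w_i$ with $i\le4$, choose this $i$. Otherwise $W$ has at least five distinct points, and by the count we can choose $i\le4$ such that the point $w_i$ has total multiplicity at most $k-4$ in $W$. Put $Q'=([4]\setminus i)\cup j$. In both cases, deleting two copies of each vector of $W_{Q'}$ leaves no multiplicity above $k-4$. So $\Phi_{H'}(W)>0$ for some $H'$ with degrees $\mu-2\cdot\mathbf 1_{Q'}$. Three points of $W_{Q'}$ are distinct, so its three products are not all zero, and its cross-ratio is correct. This determines the point $w_j$. Hence $W$ is equivalent to $U$.

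\emph{Case $\mu=(2,2,2,2,2)$.} Number the points of $U$ in cyclic order, and let $G_0$ be the cycle $12345$. With indices modulo $5$, put
\[
x_i=\frac{\br{i,i+3}\br{i+1,i+2}}{\br{i,i+1}\br{i+2,i+3}},\qquad
z_i=\frac{\br{i,i+2}\br{i+1,i+3}}{\br{i,i+1}\br{i+2,i+3}} .
\]
Then $x_i\Phi_{G_0}$ and $z_i\Phi_{G_0}$ are coordinates, and $\prod_iz_i=\prod_ix_i^2$. By \eqref{e:pl} we have $z_i\Phi_{G_0}\le\Phi_{G_0}+x_i\Phi_{G_0}$. Equality holds at $U$, and hence at all summands. So $U$ and all summands with $\Phi_{G_0}>0$ satisfy $\sum_if(x_i)=0$, where $f(x)=\log(1+x)-2\log x$. This function is strictly convex and strictly decreasing for $x>0$.

Give these summands the weights $\lambda_s=\Phi_{G_0}(W^s)/\Phi_{G_0}(U)$, which add up to one. Then $\bar x_i:=\sum_s\lambda_sx_i(W^s)\le x_i(U)$, and
\[
0=\sum_s\lambda_s\sum_if(x_i(W^s))\ \ge\ \sum_if(\bar x_i)\ \ge\ \sum_if(x_i(U))=0 .
\]
Hence all $x_i$ and $z_i$ take the same values at $W^s$ as at $U$. So all cross-ratios agree.
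\end{proof}

For $k=2$ and $k=3$ this recovers the $3$ and $25$ rays found in \cite{ADRS}.

\section{Zonoids in $\R^d$: rigidity and extremality}

Let $A=(u_1,\dots,u_m)$ be non-zero vectors. Let $B=(b_1,\dots,b_M)$, with $M\ge d+2$, be vectors any $d$ of which are independent. We write $A\cup NB$ for a tuple consisting of $A$ and $N$ or $N+1$ copies of each $b_j$, with total length divisible by $d$. A tuple $w=(w_1,\dots,w_m)$ of non-zero vectors \emph{conforms} to $A$ if every non-zero maximal minor of $(w,B)$ has the same sign as the corresponding minor of $(A,B)$. In particular, minors that vanish for $A$ vanish for $w$.

\begin{Prop}\label{P:frame}
Let $N$ be large in terms of $m,M,d$. Then $U=A\cup NB$ is stable. It is extremal if and only if in every representation
\begin{equation}\label{e:tensor}
u_1\otimes\dots\otimes u_m=\sum_sw^s_1\otimes\dots\otimes w_m^s
\end{equation}
by conforming tuples $w^s$, each $w_i^s$ is parallel to $u_i$.
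\end{Prop}

\begin{proof}
A subspace of dimension $1\le r<d$ contains at most $r(N+1)+m$ vectors of $U$. This is less than $kr$, because $k\ge MN/d$. So $U$ is stable, and so is every $w\cup NB$.

Similarly, take a product of a bounded number of brackets in $(w,B)$ that uses each $w_i$ exactly once. It can be completed to a coordinate of $\Phi$ by brackets of distinct vectors of $B$. Indeed, no $b_j$ makes up more than a fraction $1/d$ of the unused vectors, so these can be dealt cyclically into blocks.

On conforming tuples, each coordinate of $\Phi(w\cup NB)$ agrees with a multilinear function of $w$. Therefore \eqref{e:tensor} implies
\begin{equation}\label{e:sum}
\Phi(U)=\sum_s\Phi(w^s\cup NB).
\end{equation}
Conversely, let $\Phi(U)=\sum_s\Phi(W^s)$ with polystable $W^s$. By Lemma~\ref{L:support}(a), the copies of $b_j$ correspond to copies of a single vector $b_j^s$ in $W^s$. Call $s$ \emph{good} if any $d$ of the $b_j^s$ are independent. We show that the good summands come from a representation \eqref{e:tensor}.

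\emph{Step 1.} Let $s$ be good. Take $J\subset[M]$ of size $d-2$ and four further indices $p,q,r,t$. Put $X=\br{Jpq}\br{Jrt}$ and $Y=\br{Jpr}\br{Jqt}$. Complete $X^2$ to a coordinate by a factor that is non-zero at $W^s$; this is possible since each non-zero vector forms a basis with some $d-1$ of the $b^s_j$. Using this factor in place of $\Phi_H$ in \eqref{e:square}, we find that $X/Y$ is the same for $W^s$ as for $U$.

So all cross-ratios of four of the $b_j^s$ modulo $d-2$ others agree with those of $B$. When the first $d+1$ points form the standard projective frame, these cross-ratios include all ratios of coordinates of the remaining points. Thus $(b_j^s)$ is projectively equivalent to $B$, and we may assume $W^s=w^s\cup NB$.

\emph{Step 2.} Let $g(w)$ be a product of at most $m$ brackets in $(w,B)$ that uses each $w_i$ once. Complete it to a coordinate that contains every bracket of $B$. This coordinate vanishes on the summands that are not good. Dividing by the completing factor gives
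\begin{equation}\label{e:g}
g(A)=\sum_{s\text{ good}}g(w^s).
\end{equation}

\emph{Step 3.} Choose coordinates $x_1,\dots,x_d$ in which $b_1,\dots,b_{d+1}$ form the standard projective frame, and put $x_0=0$. Each $|x_a-x_b|$ with $a\ne b$ is a positive multiple of a bracket with $d-1$ vectors of $B$. Order $x_0,\dots,x_d$ by their values at $u_i$, and let $\ell_{i1},\dots,\ell_{id}$ be the consecutive differences. They form a basis of the dual space and are non-negative at $u_i$. Their sum $\nu_i$ is again of the form $x_a-x_b$. Apply \eqref{e:g}, extended linearly, to the non-negative function
\[
\Big(\sum_a|\ell_{ia}(w_i)|-|\nu_i(w_i)|\Big)\prod_{j\ne i}\sum_a|\ell_{ja}(w_j)| ,
\]
which vanishes at $A$. After replacing $w_i^s$ by $-w_i^s$ if needed, we get $\ell_{ia}(w_i^s)\ge0$ for all $a$. Now \eqref{e:g} for the products $\prod_i|\ell_{ia_i}(w_i)|$ is exactly \eqref{e:tensor}, summed over the good $s$.

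Finally, let $\beta$ be a minor involving the vectors $w_i$ with $i\in I\neq\emptyset$, and put $f=\beta\prod_{j\notin I}\nu_j(w_j)$. Then $f(A)=\sum_sf(w^s)$ by \eqref{e:tensor}, and $|f(A)|=\sum_s|f(w^s)|$ by \eqref{e:g}. Since $\nu_j(w_j^s)>0$, the tuples $w^s$ conform to $A$.

Suppose all representations \eqref{e:tensor} are trivial. Then the good summands are proportional to $\Phi(U)$, and by \eqref{e:sum} there are no others. So $U$ is extremal. Conversely, if $U$ is extremal, each summand in \eqref{e:sum} is a positive multiple of $\Phi(U)$. Steps 2 and 3, applied to this summand alone, show that $w_1^s\otimes\dots\otimes w_m^s$ is proportional to $u_1\otimes\dots\otimes u_m$.
\end{proof}

The first consequence is a converse to Theorem~\ref{T:rigid}. We say that $B$ is in \emph{general position} with respect to $A$ if no $b_j$ lies in the span of $d-1$ other members of $(A,B)$.

\begin{Th}\label{T:converse}
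A spanning tuple $A$ of non-zero vectors is rigid if and only if there is $B$ in general position with respect to $A$ such that $A\cup NB$ is extremal for all large $N$.
\end{Th}

\begin{proof}
If $A\cup NB$ is stable and extremal, it is rigid by Theorem~\ref{T:rigid}. Suppose $u_i$ lies in a hyperplane spanned by $d-1$ other vectors. By general position, its expansion in these vectors involves no $b_j$. So the hyperplane contains $\Lambda_i(A)$, and $A$ is rigid.

Now let $A$ be rigid. Take a basis $e_1,\dots,e_d$ in general position with respect to $A$, and rescale each $u_i$ to have first coordinate $1$. Consider small $y=(y_1,\dots,y_m)$, with all first coordinates $0$, such that every maximal minor vanishing at $A$ vanishes at $A+y$.

Each $\R u_i$ is cut out by $d-1$ hyperplanes spanned by other vectors of $A$. Their equations are independent on the hyperplane where the first coordinate is $0$. Linearizing the corresponding $d-1$ vanishing minors therefore gives linear maps $T_{ij}$, independent of $y$, with
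\[
y_i=\sum_{j\ne i}T_{ij}y_j+O(\|y\|^2).
\]
Put $q(y)=\sum_{i\ne j}y_i\cdot T_{ij}y_j$. This function is affine in each $y_i$. There is $\eps>0$ such that $q(y)\ge\frac12\|y\|^2$ for all $y$ as above with $\|y\|_\infty<\eps$.

Let $B$ consist of $e_1,\dots,e_d$ and generic vectors $b_i^\pm$, $i\in[m]$, with first coordinate $1$ and
\[
u_{ia}-\eps<b^-_{ia}<u_{ia}<b^+_{ia}<u_{ia}+\eps\qquad(2\le a\le d).
\]
A conforming tuple satisfies $w_{i1}\ge0$ and $b^-_{ia}w_{i1}\le w_{ia}\le b^+_{ia}w_{i1}$. So $w_i$ is a positive multiple of $u_i+y_i$, with $y$ as above and $\|y\|_\infty<\eps$. A representation \eqref{e:tensor} gives $0=q(0)=\sum_s\lambda_sq(y^s)$ with $\lambda_s>0$. Hence all $y^s$ vanish, and Proposition~\ref{P:frame} applies.
\end{proof}

In the plane, a rigid tuple $A\cup NB$ with large $N$ is always extremal, by Theorem~\ref{T:plane}. In high dimension this fails, and no further condition on incidences or orientations can repair it.

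\begin{Th}\label{T:matroid}
For every $d\ge6$ there is a continuous family $U_\tau$, $3\le\tau\le5$, of stable rigid tuples in $\R^d$ such that the signs of all maximal minors are independent of $\tau$, and $U_\tau$ is extremal if and only if $\tau<4$.
\end{Th}

\begin{proof}
Denote the first six coordinates by $x_0,x_1,x_2,y_0,y_1,y_2$. Let $L_1$ and $L_2$ be the three-dimensional coordinate subspaces with coordinates $x$ and $y$. Let $A=(u_1,u_2)$, where $u_i=(1,0,0)\in L_i$. Put
\begin{align*}
g_1&=2\eps x_0+x_1-2x_2,& h_1&=2\eps y_0-2y_1+y_2,\\
g_2&=2\eps x_0-2x_1+x_2,& h_2&=2\eps y_0+y_1-2y_2,& \sigma&=\tau\eps x_0-x_1-x_2 .
\end{align*}
Consider the subspaces
\[
\{x_\alpha=x_0+h_\alpha=0\},\qquad\{y_\alpha=y_0+g_\alpha=0\}\qquad(\alpha=1,2),\qquad\{y_0+\sigma=0\},
\]
together with $d-3$ generic hyperplanes through $L_1$ and $d-3$ through $L_2$.

\emph{Step 1.} For $\eps=0$, any two of these subspaces span $\R^d$, and each contains exactly one of $u_1,u_2$. Let $B$ be the union of generic bases of all these subspaces. Call a set of $d$ vectors of $(A,B)$ \emph{special} if it contains the whole basis of one subspace together with the $u_i$ lying in it. By (M3), all other $d$-sets are independent.

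Now let the bases vary continuously with the subspaces, and fix a small $\eps>0$. For $\xi,\eta\in[-2,2]^2$, let $w(\xi;\eta)$ be the pair $(1,\eps\xi)\in L_1$, $(1,\eps\eta)\in L_2$. The non-special minors of $(w(\xi;\eta),B)$ are non-zero, and their signs do not depend on $\xi,\eta,\tau$.

For $w_1\in L_1$ and $w_2\in L_2$, the special minors of the generic hyperplanes vanish. The other special minors are
\begin{equation}\label{e:special}
h_\alpha(w_2),\qquad g_\alpha(w_1),\qquad x_\alpha(w_1)h_\alpha(w_2),\qquad y_\alpha(w_2)g_\alpha(w_1),\qquad\sigma(w_1),
\end{equation}
up to non-zero factors depending continuously on $\tau$ alone. For example, the minor formed by the basis of $\{x_\alpha=x_0+h_\alpha=0\}$, by $w_2$ and by a further vector $z$ is a non-zero multiple of $x_\alpha(z)h_\alpha(w_2)$. If $z\in B$, then $x_\alpha(z)\ne0$ by genericity, since $x_\alpha$ vanishes on none of the other subspaces.

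Put $U_\tau=A\cup NB$ with $N$ large. It is stable, and by \eqref{e:special} the signs of its minors do not depend on $\tau$. The vector $u_1$ lies on the hyperplanes cutting out $L_1$. It also lies on the two hyperplanes $x_\alpha=0$, each spanned by $u_2$ and the basis of $\{x_\alpha=x_0+h_\alpha=0\}$. Together these cut out $\R u_1$. The same argument applies to $u_2$, and all other points are multiple. So $U_\tau$ is rigid.

\emph{Step 2.} Consider the five pairs
\[
w(-2,0;1,0),\quad w(1,0;0,-2),\quad w(0,1;-2,0),\quad w(0,-2;0,1),\quad w(2,2;2,2).
\]
On each of them $g_\alpha,h_\alpha\ge0$, and the products in \eqref{e:special} vanish. So the first four conform to $A$, and the fifth conforms exactly when $\tau\ge4$. With the weights $\frac29,\frac29,\frac29,\frac29,\frac19$, the means of all $\xi_\alpha$, $\eta_\beta$ and $\xi_\alpha\eta_\beta$ are zero. For $\tau\ge4$ this is a non-trivial representation \eqref{e:tensor}, so $U_\tau$ is not extremal.

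\emph{Step 3.} Let $(w_1,w_2)$ conform to $A$. Then $w_i\in L_i$. Put $S=\{\alpha\in[2]:x_\alpha(w_1)\ne0\}$ and $T=\{\beta\in[2]:y_\beta(w_2)\ne0\}$. By \eqref{e:special}, the vector $w_1$ is annihilated by $x_\alpha$ for $\alpha\notin S$ and by $g_\beta$ for $\beta\in T$. Any three of $x_1,x_2,g_1,g_2$ are independent on $L_1$, so $|T|\le|S|$. By symmetry $|S|=|T|$, and $(S,T)$ determines $w_1,w_2$ up to scalars.

Thus $(w_1,w_2)$ is $A$ or one of the five pairs, up to scalars. The non-special minors show that the scalars are positive. For $\tau<4$ the fifth pair is excluded. The bilinear form $(x_1+x_2)(y_1+y_2)$ is zero at $A$ and negative on the other four pairs. So they cannot occur in \eqref{e:tensor}, and $U_\tau$ is extremal.
\end{proof}

\section{Polyhedrality of $C_{n,d}$: the complete list}

\begin{Th}\label{T:poly}
Let $n=kd$ with $k,d\ge2$. The cone $C_{n,d}$ is polyhedral if and only if $(n,d)$ is $(4,2)$, $(6,2)$ or $(6,3)$. In all other cases, the closed conic hull of $\Phi(\mathcal A^n)$ is non-polyhedral for every class $\mathcal A$ of convex bodies in $\R^d$ that contains all segments.
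\end{Th}

We first find the quadratic cone
\[
\cQ=\{(X,Y,Z)\in\R^3_{\ge0}:Y^2\le XZ\}=\cone\{(s^2,st,t^2):s,t\ge0\}
\]
in the three smallest remaining cases. A \emph{coordinate face} of a cone in the non-negative orthant is a face defined by the vanishing of some coordinates. By Lemma~\ref{L:normal}, every face of $C_{n,d}$ is generated by the vectors $\Phi(W)$ in it with $W$ polystable.

\begin{Prop}\label{P:conic}
For $(n,d)\in\{(8,2),(9,3),(8,4)\}$ there are a coordinate face $F$ of $C_{n,d}$, a face $F'\subset F$, and coordinates $X,Y,Z$ such that
\begin{itemize}
\item[(a)] on $F$, the equation $Z=0$ implies $Y=0$;
\item[(b)] $(X,Y,Z)$ maps $F'$ onto $\cQ$.
\end{itemize}
\end{Prop}

\begin{proof}
\emph{Case $(8,2)$.} Label the vectors $1,\dots,4,1',\dots,4'$. Define $F'=F$ by the vanishing of all coordinates with a block $ii'$. By \eqref{e:pl}, the coordinates on $F$ are unchanged by each swap $i\leftrightarrow i'$. Put
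\[
X=\br{12}\br{34}\br{1'2'}\br{3'4'},\quad Y=\br{12}\br{34}\br{1'4'}\br{2'3'},\quad Z=\br{14}\br{23}\br{1'4'}\br{2'3'} .
\]
On $F$ we also have $Y=\br{14}\br{23}\br{1'2'}\br{3'4'}$. So $Y^2=XZ$ on the generators of $F$. The vectors $(1,0),(t,s),(0,1),(1,1)$, each taken twice, give a point of $F$ with $(X,Y,Z)=(s^2,st,t^2)$.

\emph{Case $(9,3)$.} Denote the vectors by $x_i,a_i,a_i'$, with indices modulo $3$. Define $F'=F$ by the vanishing of all coordinates that have
\begin{itemize}
\item a block containing some pair $\{a_i,a_i'\}$, or
\item a block $\{x_i,x_j,a_l\}$ or $\{x_i,x_j,a'_l\}$ with $i,j,l$ distinct.
\end{itemize}
Put $c_{ij}=\det(x_i,a_{j+1},a'_{j+2})$. The six products $m_\pi=\prod_i|c_{i\pi(i)}|$, for permutations $\pi$ of $[3]$, are coordinates of $\Phi$. Expanding $(x_1\times x_2)\cdot((a_2\times a_3')\times(a_3\times a_1'))$ in two ways gives
\[
c_{11}c_{22}-c_{12}c_{21}=\det(x_1,x_2,a_3')\det(a_2,a_3,a_1')-\det(x_1,x_2,a_2)\det(a_3',a_3,a_1').
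\]
After multiplication by $c_{33}$, both terms on the right vanish on the generators of $F$. So $m_{\mathrm{id}}=m_{(12)}$, and by cyclic symmetry $m_{\mathrm{id}}=m_{(23)}=m_{(13)}$.

Put $X=|c_{12}c_{23}c_{31}|$, $Y=m_{\mathrm{id}}$ and $Z=|c_{13}c_{21}c_{32}|$. The product of the $m_\pi$ over even permutations equals the product over odd ones. Thus $XYZ=Y^3$, and every generator of $F$ has $Y=0$ or $Y^2=XZ$. The choice
\[
x_i=e_i,\qquad a_1=a_1'=(0,1,1),\qquad a_2=a_2'=(1,0,1),\qquad a_3=a_3'=(t,s,0)
\]
gives a point of $F$ with $(X,Y,Z)=(s^2,st,t^2)$.

\emph{Case $(8,4)$.} The coordinates are $v_I=v_{I^c}=\br I\br{I^c}$. Define $F$ by
\[
v_I=0\ \text{ whenever $I$ contains $123$, $124$, $578$ or $678$},\qquad v_{1457}=v_{2458}=0 .
\]
Put $X=v_{1357}$, $Y=v_{1368}$, $Z=v_{1256}$ and $T=v_{1458}$. Let $W$ be polystable with $\Phi(W)\in F$. We apply \eqref{e:pl} with $J'=J^c$. For $J=136,\,368,\,457,\,245$ and for $J=367,\,145$ only two terms survive, and we obtain
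\begin{equation}\label{e:equal}
v_{1368}=v_{1356}=v_{3468}=v_{1268}=v_{1378}=Y,\qquad v_{1458}=v_{1258}=v_{1456}=T .
\end{equation}
For $J=125$ three terms survive, and we obtain $T=|Y\pm Z|$. We claim that
\begin{equation}\label{e:claim}
YT\ne0\quad\Longrightarrow\quad Y^2=XZ .
\end{equation}
So assume $YT\ne0$. All eight sets in \eqref{e:equal} and their complements are then bases.

\emph{Step 1: $W$ is stable.} A tight set meets the eight sets in equally many elements. Comparing those that differ in one element, we see that a non-empty proper tight set can only be $1234$ or $5678$. Suppose these two are tight, so that they span complementary planes. The pairs $14$, $23$, $57$, $68$ are independent, as they lie in the bases $1458$, $2367$, $2457$, $1368$. So $1457$ and $2368$ are bases, contrary to $v_{1457}=0$. Hence $W$ is stable. In particular, any $2$, $4$, $6$ of its vectors have rank at least $2$, $3$, $4$ respectively.

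\emph{Step 2: incidences.} Let $J$ be one of $123,124,578,678$. Then $J$ is dependent or $\rk J^c=3$. Otherwise $J^c$ contains a unique circuit, which has at least three elements. For each element $j$ of this circuit, $J^c\setminus j$ is a basis, so $v_{J\cup j}=0$ forces $w_j$ into the span of $J$. This gives six vectors of rank $3$, which is impossible.

The triples $123$ and $124$ are not both dependent, since $\rk 1234\ge3$. Their complements do not both have rank $3$, since $\rk 5678\ge3$ and $\rk345678=4$. So one of the two triples is dependent, and the complement of the other has rank $3$. The same holds for $578$ and $678$. The permutation $(12)(34)(56)(78)$ preserves $F,X,Y,Z,T$. We may therefore assume that $123$ is dependent and $\rk35678=3$.

The independent set $368$ spans the hyperplane of $35678$, which does not contain $w_2$. So $2368$ is a basis. If $\rk12345=3$, then $1457$ is a basis for the same reason, again contrary to $v_{1457}=0$. Hence $678$ is dependent and $\rk12346=3$.

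\emph{Step 3: the conic.} By Step 2, the matrix $(a_{pq})$ with columns $w_1,w_4,w_5,w_8$, written in the basis $w_2,w_3,w_6,w_7$, is tridiagonal. Up to a common positive factor,
\begin{align*}
X&=|a_{11}a_{22}\,a_{33}a_{44}|,& v_{1356}&=|a_{11}a_{22}\,a_{34}a_{43}|,\\
v_{3468}&=|a_{12}a_{21}\,a_{33}a_{44}|,& Z&=|a_{12}a_{21}\,a_{34}a_{43}| .
\end{align*}
So $XZ=v_{1356}v_{3468}=Y^2$, which proves \eqref{e:claim}.

If a generator of $F$ has $Z=0$, then $T=Y$, and \eqref{e:claim} gives $Y=0$. This is (a). Since $T\le Y+Z$ on $F$, the equation $T=Y+Z$ defines a face $F'$. By \eqref{e:claim}, its generators have $Y=0$ or $Y^2=XZ$. Finally, for $s,t\ge0$ take the standard basis as $w_2,w_3,w_6,w_7$, and take
\[
(a_{pq})=\begin{pmatrix}s&-t&0&0\\1&1&s+t&0\\0&1&s&1\\0&0&-t&1\end{pmatrix}.
\]
This tuple has the incidences found in Step 2. The upper left and lower right $3\times3$ minors vanish, so $\br{1457}=\br{2458}=0$. Moreover $(X,Y,Z,T)=(s^2,st,t^2,st+t^2)$. So we get a point of $F'$, and (b) follows.
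\end{proof}

To pass to larger parameters, write $C(k,d)=C_{kd,d}$ and $C\otimes C'=\cone\{x\otimes x':x\in C,\ x'\in C'\}$.

\begin{Lem}\label{L:product}
Let $k\ge2$ and $k',d,d'\ge1$.
\begin{itemize}
\item[(a)] $C(k,d)\otimes C(k',d)$ is a coordinate projection of $C(k+k',d)$.
\item[(b)] $C(k,d)\otimes C(k,d')$ is a coordinate projection of a coordinate face of $C(k,d+d')$.
\end{itemize}
\end{Lem}

\begin{proof}
Split the index set as $E\cup E'$ with $|E|=kd$. For (a), keep the partitions all of whose blocks lie in $E$ or in $E'$.

For (b), set a coordinate to zero unless all its blocks meet $E$ in exactly $d$ elements. Every direct sum of a tuple $W_E$ in $\R^d$ and a tuple $W_{E'}$ in $\R^{d'}$ gives a point of this face. By Lemma~\ref{L:support}(b), every polystable generator of the face is such a direct sum, up to a linear map. For a direct sum, the remaining coordinates are $\Phi_P(W)=\Phi_{P|E}(W_E)\,\Phi_{P|E'}(W_{E'})$. Keep one $P$ for each pair of restrictions $(P|E,P|E')$.
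\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
The three listed cones are polyhedral by \cite[Theorem 4.4]{ADRS}.

Say that a cone $C$ in the non-negative orthant has a \emph{tangency} if there are a coordinate $Y$ and a sum $\Sigma$ of coordinates such that $\Sigma=0$ implies $Y=0$ on $C$, but no inequality $Y\le c\,\Sigma$ is valid on $C$. A polyhedral cone has no tangency, since one can choose $c$ to work for its finitely many generators.

The cones $C(4,2)$, $C(3,3)$ and $C(2,4)$ have a tangency by Proposition~\ref{P:conic}. Indeed, let $\Sigma$ be $Z$ plus the coordinates defining $F$, and consider the points of $F'$ above $(1,t,t^2)$ as $t\to0$. If a coordinate projection of a coordinate face of $C$ has a tangency, then so does $C$: add to $\Sigma$ the coordinates defining the face. Since $C(1,d)$ and $C(k,1)$ are rays, Lemma~\ref{L:product} passes tangencies from $C(k,d)$ to $C(k+1,d)$ and $C(k,d+1)$. This covers all pairs $(k,d)$ except $(2,2)$, $(3,2)$ and $(2,3)$.

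Now let $C$ be the closed conic hull of $\Phi(\mathcal A^n)$. It contains $C_{n,d}$. By John's theorem, applied in the affine hull, every convex body $K$ satisfies $E\subset K\subset dE$ up to translations, where $E$ is a possibly degenerate ellipsoid. Ellipsoids are zonoids and mixed volumes are monotone, see \cite{Schneider}. As $C_{n,d}$ is closed, each $x\in C$ therefore satisfies $y\le x\le d^ny$ coordinatewise for some $y\in C_{n,d}$. So a tangency of $C_{n,d}$ is a tangency of $C$.
\end{proof}

\section{Universality result for $C_{n,d}$}\label{S:universal}

A \emph{spectrahedral shadow} is a linear image of the solution set of a linear matrix inequality. Faces, linear images and dual cones of spectrahedral shadows are spectrahedral shadows, see \cite{NP}. Bodirsky, Kummer and Thom \cite{BKT} proved that the cone of copositive $5\times5$ matrices, that is, of quadratic forms non-negative on $\R^5_{\ge0}$, is not a spectrahedral shadow.

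\begin{Th}\label{T:universal}
Let $n=kd$ with $k,d\ge2$.
\begin{itemize}
\item[(a)] If $n\ge36$, then $C_{n,d}$ is not a spectrahedral shadow.
\item[(b)] For every closed pointed semialgebraic convex cone $D$ there is $n_0$, depending only on $D$, such that $D$ is a linear image of a face of $C_{n,d}$ whenever $n\ge n_0$.
\end{itemize}
\end{Th}

\begin{proof}
The relation ``is a linear image of a face of'' is transitive, since preimages of faces are faces. For cones in non-negative orthants it is also compatible with tensor products. Indeed, if $F\subset C$ and $F'\subset C'$ are faces, then $F\otimes F'$ is the face of $C\otimes C'$ formed by the matrices whose vector of row sums lies in $F$ and whose vector of column sums lies in $F'$.

By Proposition~\ref{P:conic} and Lemma~\ref{L:product}, the cone $\cQ^{\otimes r}$ is therefore a linear image of a face of $C_{n,d}$ whenever
\[
r\le\max\big\{\lfloor p/2\rfloor\lfloor q/4\rfloor,\ \lfloor p/3\rfloor\lfloor q/3\rfloor\big\},\qquad p=\min(k,d),\quad q=\max(k,d).
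\]
This bound tends to infinity with $n$. For $n\ge36$ it is at least $4$: use the first term for $p=2,4,5$ and the second term otherwise.

(a) On a generator $\bigotimes_{j=1}^4(s_j^2,s_jt_j,t_j^2)$ of $\cQ^{\otimes4}$, put $y_0=s_1s_2s_3s_4$ and $y_j=t_j\prod_{l\ne j}s_l$. All products $y_iy_j$ are coordinates of $\cQ^{\otimes4}$, and the vectors $y$ are dense in $\R^5_{\ge0}$. So the dual cone of the projection to these coordinates is the copositive cone, and (a) follows.

(b) We may assume $D=\cone(\{1\}\times K)$ with $K$ non-empty, compact and semialgebraic. By the finiteness theorem \cite[Theorem 2.7.2]{BCR}, we can write $K$ as a finite union of sets $\{f_{j1}\ge0,\dots,f_{jh}\ge0\}$ with polynomials $f_{jl}$. Thus $K$ is a projection of the compact zero set of $\prod_j\sum_l(f_{jl}(x)-z_l^2)^2$. After an affine change of variables, $K$ is an affine image of the zero set $V\subset[0,1]^a$ of a polynomial $f$.

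Let $e\ge1$ bound the degree of $f$. Replace each power $t_j^b$ in $f$ by $t_{j1}\cdots t_{jb}$. This gives a multi-affine polynomial $\tilde f$ in $r=ae$ variables $t_{jl}$.

Since $\cQ$ is isomorphic to $\cone\{(1,t,t^2):t\in[0,1]\}$, the generators of $\cQ^{\otimes r}$ are indexed by $[0,1]^r$. The linear functions on this cone are the polynomials of degree at most $2$ in each variable. So the non-negative function
\[
\tilde f^{\,2}+\sum_{j,l}(t_{jl}-t_{j1})^2
\]
defines a face. Its generators are the points with $t_{jl}=t_{j1}$ for all $j,l$ and $(t_{11},\dots,t_{a1})\in V$. The coordinates $(1,t_{11},\dots,t_{a1})$ map this face onto $\cone(\{1\}\times V)$, and $D$ is a linear image of that cone.
\end{proof}

\begin{Rem}
For $d\ge3$ we do not give an irredundant list of generators. Theorem~\ref{T:matroid} rules out a description of such a list by oriented matroids when $d\ge6$, and we leave the dimensions $3$, $4$ and $5$ open. We do not claim that the bound $36$ is sharp. For the class of all convex bodies, polyhedrality holds for $(n,d)=(4,2)$ by \cite{AS}, so Theorem~\ref{T:poly} leaves only the cases $(6,2)$ and $(6,3)$ undecided.
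\end{Rem}

\end{document}
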